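\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Geometric cubulation of relative strict hyperbolization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F67, 20F65, 53C23, 20E26}

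\begin{abstract}
Let $G$ be the group obtained by relative strict hyperbolization of an arbitrary finite simplicial pair. We show that $G$ acts relatively geometrically on a $\CAT(0)$ cubical complex, that it is cocompactly cubulated if and only if its peripheral subgroups are, and that it is virtually compact special if and only if its peripheral subgroups are. The same equivalences hold for every relatively hyperbolic group that has residually finite peripheral subgroups and acts relatively geometrically on a $\CAT(0)$ cubical complex. As an application, every closed flat manifold bounds geometrically a manifold of pinched negative curvature with virtually special fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperbolization procedure makes a simplicial complex aspherical by substituting a fixed non-positively curved piece for each cell. The idea is due to Gromov \cite{Gro87}, and the strict version of Charney and Davis \cite{CD95} produces spaces of negative curvature. The substitution does not alter the topology of links, so it has a relative form \cite{DJW01}: to keep a subcomplex intact, one cones it off, hyperbolizes, and deletes a small ball about each cone point. By a theorem of Belegradek \cite{Bel07}, the resulting group is hyperbolic relative to the fundamental groups of the components of the subcomplex. These can be arbitrary finitely presented groups, and one would like to know which of their properties pass to the whole group.

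Lafont and Ruffoni proved in \cite{LR24} that in the absolute case the hyperbolized group is virtually compact special. In \cite{LR25} they treated the relative case, for pairs whose cone-off is homogeneous and without boundary. They constructed a cocompact action on a $\CAT(0)$ cubical complex which is neither proper nor relatively geometric, as it has infinite non-parabolic stabilizers. With an appendix by Groves and Manning, they deduced that the group is residually finite if its peripheral subgroups are. They also showed that it is virtually compact special if its peripheral subgroups are \emph{hyperbolic} and virtually compact special. Avramidi, Okun and Schreve \cite{AOS24} have similar results for a procedure based on the reflection group trick. When the subcomplex is a torus, the results of \cite{LR25} give no proper cubical action.

Let $K$ be any finite simplicial complex and $L$ any subcomplex. Let $\cR(K,L)$ be the relative strict hyperbolization, let $G=\pi_1(\cR(K,L))$, and let $\cP$ consist of the fundamental groups of the components of $L$. (If $\cR(K,L)$ is disconnected, consider one component at a time.) Following Einstein and Groves \cite{EG20}, an action is \emph{relatively geometric} if it is cocompact, each $P\in\cP$ is elliptic, and each cell stabilizer is finite or has finite index in a maximal parabolic subgroup. Our first result removes the non-parabolic stabilizers from \cite[Theorem A]{LR25}, together with the hypothesis on the pair.

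\begin{introtheorem}\label{A}
The group $G=\pi_1(\cR(K,L))$ acts relatively geometrically on a $\CAT(0)$ cubical complex.
\end{introtheorem}

The main result says that the peripheral subgroups are the only obstruction to going further.

\begin{introtheorem}\label{B}
Each of the following properties holds for $G=\pi_1(\cR(K,L))$ if and only if it holds for every $P\in\cP$.
\begin{enumerate}
\item\label{Bprop} Acting properly on a $\CAT(0)$ cubical complex.
\item\label{Bgeo} Acting properly and cocompactly on a $\CAT(0)$ cubical complex.
\item\label{Bspec} Being virtually compact special.
\item\label{Braag} Having a finite-index subgroup that embeds in a right-angled Artin group.
\end{enumerate}
\end{introtheorem}

Residual finiteness is not assumed. For example, if $\pi_1(L)$ is one of the simple lattices of Burger and Mozes \cite{BM00}, then $G$ is cocompactly cubulated but not residually finite. When the peripheral subgroups are residually finite, the argument applies well beyond hyperbolization.

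\begin{introtheorem}\label{C}
Let $(G,\cP)$ be relatively hyperbolic, with each $P\in\cP$ residually finite. Suppose that $G$ acts cocompactly on a $\CAT(0)$ cubical complex, that each $P\in \cP$ is elliptic, and that each cube stabilizer
\begin{itemize}
\item has finite index in a maximal parabolic subgroup, or
\item is strongly relatively quasiconvex and virtually compact special.
\end{itemize}
Then $G$ acts relatively geometrically on a $\CAT(0)$ cubical complex, and the four equivalences of Theorem~\ref{B} hold for $(G,\cP)$.
\end{introtheorem}

In particular, \emph{a relatively hyperbolic group with a relatively geometric cubulation and virtually compact special peripheral subgroups is virtually compact special}. Theorem~\ref{C} also covers the groups in the appendix of \cite{LR25}, once one discards, as is done there, the peripheral subgroups that are hyperbolic and virtually compact special. It is a relative version of \cite[Theorem D]{GM23} for this class of actions.

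For relatively geometric actions with residually finite peripherals, Einstein and Groves \cite{EG22} proved residual finiteness and separability of full relatively quasiconvex subgroups. Reyes \cite{Rey23} and Groves and Manning \cite{GM22} proved virtual specialness for relatively hyperbolic groups that come with a suitable proper cocompact cubulation. Our task is to produce that cubulation. For small cancellation quotients and random quotients of free products, both kinds of cubulation have been built directly \cite{MS17,EN21,EKMNS}. For amalgams with virtually abelian parabolics there are the cubulation theorem of Hsu and Wise \cite{HsW15} and the results of Wise \cite{Wis21}.

The main step is to extend a wall of a peripheral subgroup to a wall of $G$. We continue it along the hyperplanes that surround the parabolic point, and close it up inside the complementary regions. Closing up a wall by turning it back through a finite cover is an idea of Hsu and Wise \cite{HsW15}. Here all the finite covers come from a hyperbolic quotient of $G$, so no separability in the peripheral subgroup is needed. They are controlled by the connected intersection theorem of Haglund and Wise \cite{HW12}, in the form given by Shepherd \cite{She23}.

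Two questions are not settled here: whether residual finiteness can be dropped from Theorem~\ref{C}, and whether $\pi_1(\cR(K,L))$ is linear whenever its peripheral subgroups are linear over a common field.

\subsubsection*{Applications to manifolds}
In \S\ref{sec:app} we show that every closed flat manifold bounds geometrically a manifold of pinched negative curvature whose fundamental group is virtually compact special. We also show that hyperbolized mapping tori preserve virtual compact specialness, with no curvature assumption.

\subsection*{Outline}
Section~\ref{sec:prelim} collects background and isolates the condition under which the construction works, the existence of a \emph{tame} normal subgroup. In \S\ref{sec:hyp} we verify it for relative strict hyperbolization, and in \S\ref{sec:relgeo} we prove Theorem~\ref{A}. Walls are extended in \S\ref{sec:walls}, and their dual complex is studied in \S\ref{sec:dual}. Theorems~\ref{B} and~\ref{C} are proved in \S\ref{sec:proofs}.

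\section{Preliminaries}\label{sec:prelim}

\subsection{Cubical complexes}
Distances in a $\CAT(0)$ cubical complex are measured in the $1$-skeleton. \emph{Proper} means metrically proper, and \emph{geometric} means proper and cocompact. We use gates, medians, and the Helly property: finitely many pairwise intersecting convex subcomplexes share a vertex. For a hyperplane $H$, let $H^{+k}$ be the $k$-th iterated cubical neighborhood of its carrier. It is convex and contains the $k$-neighborhood of the carrier.

A hyperplane is \emph{adjacent} to a convex subcomplex $D$ if it is dual to an edge with exactly one endpoint in $D$. Such a hyperplane does not cross $D$. For a vertex $x\notin D$, the adjacent hyperplanes separating $x$ from $D$ form a non-empty, pairwise crossing set. We write $\Lambda_D$ for the graph whose vertices are the hyperplanes adjacent to $D$, two being joined when they cross.

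A \emph{wallspace} is a set with a family of partitions into two non-empty parts, such that any two points are separated by finitely many of the partitions. It has a dual $\CAT(0)$ cubical complex \cite{CN05}, whose hyperplanes correspond to the partitions. Two hyperplanes cross exactly when the four intersections of the parts are non-empty.

\subsection{Relative hyperbolicity and specialness}
Relatively hyperbolic groups and their peripheral subgroups are assumed to be finitely generated. A relatively quasiconvex subgroup is \emph{strongly} relatively quasiconvex if it meets every parabolic subgroup in a finite group. A subgroup is \emph{convex-cocompact} for a cubical action if it acts cocompactly on a convex subcomplex. We use the following results.

\begin{enumerate}[label=(R\arabic*)]
\item\label{Ragol} If a hyperbolic group acts geometrically on a $\CAT(0)$ cubical complex, then a finite-index subgroup acts freely with special quotient \cite{Ago13}, and its quasiconvex subgroups are separable and virtually compact special \cite{HW08}. Conversely, a hyperbolic virtually compact special group has such an action \cite[Lemma 7.14]{Wis21}.

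\item\label{RGM} Let a hyperbolic group act cocompactly on a $\CAT(0)$ cubical complex with quasiconvex cube stabilizers. Then the hyperplane stabilizers are quasiconvex. If the cube stabilizers are also virtually compact special, so is the group \cite[Theorems A and D]{GM23}.

\item\label{Rsag} Let a hyperbolic group act geometrically on a connected graph, preserving a wallspace structure on the vertex set with finitely many orbits of partitions. Suppose the stabilizer of each partition is quasiconvex and has finitely many orbits on the edges that it cuts. Then the action on the dual complex is cocompact \cite{Sag97,HrW14}.

\item\label{Rshe} Given finitely many based local isometries of finite virtually special cubical complexes with a common target, there is a finite cover of the target in which the based elevations are embedded, and the intersection of any non-empty collection of them is connected \cite[Theorem 1.8]{She23}.

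\item\label{RSW} If a relatively hyperbolic group acts geometrically on a $\CAT(0)$ cubical complex, then its peripheral subgroups are convex-cocompact \cite[Theorem 1.1]{SW15}.

\item\label{Rrey} In the situation of \ref{RSW}, suppose that each peripheral subgroup preserves a convex subcomplex on which a finite-index subgroup of it acts freely with compact special quotient. Then the group is virtually compact special \cite[Theorem 1.2]{Rey23}; see also \cite[Theorem A]{GM22}.

\item\label{Rcoset} A compact non-positively curved cubical complex is virtually special if its hyperplane subgroups, and the products of the subgroups of two crossing hyperplanes, are separable \cite[Theorem 9.19]{HW08}. In the fundamental group of a compact special complex, the product of two convex-cocompact subgroups is separable \cite[Theorem A.1]{Rey23}.
\end{enumerate}

\subsection{Tame subgroups}

\begin{definition}\label{def:tame}
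Let $(G,\cP)$ be relatively hyperbolic, and let $G$ act cocompactly on a $\CAT(0)$ cubical complex $C$. Suppose given a $G$-invariant family of pairwise disjoint, non-empty, finite convex subcomplexes $F$, called \emph{singular sets}, whose stabilizers $P_F$ are the maximal parabolic subgroups. A normal subgroup $N\lhd G$ is \emph{tame} if the following hold, where $N_F=N\cap P_F$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\bar C=N\backslash C$, with the induced cell structure, is a $\CAT(0)$ cubical complex.
\item\label{T2} $\bar G=G/N$ is hyperbolic, and its cube stabilizers in $\bar C$ are quasiconvex and virtually compact special.
\item\label{T3} $N_F$ has finite index in $P_F$ and fixes $F$ pointwise. A cube that lies in no singular set has trivial stabilizer in $N$.
\item\label{T4} Each non-trivial element of $N_F$ moves every vertex of $\Lambda_F$ a distance at least $5$.
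\end{enumerate}
\end{definition}

Thus $C\to\bar C$ is a cover branched over the singular sets. Condition \ref{T2} is a real restriction, since coning off the boundary of a hyperbolic $3$-manifold can give a hyperbolic group that is not cubulable \cite{MR26}.

\section{Relative strict hyperbolization}\label{sec:hyp}

\subsection{The basic spaces}
We use the construction as described in \cite[\S 3]{LR25}. Cone off each component $L_i$ of $L$ with a cone point $y_i$, and subdivide if necessary to make the result foldable. Gromov's cylinder construction turns this complex into a foldable, non-positively curved cubical complex $X$. Replacing the cubes of $X$ by the corresponding faces of the Charney--Davis piece $\square^n_\Gamma$ gives a locally $\CAT(-1)$ space $X_\Gamma$. Then $\cR(K,L)$ is $X_\Gamma$ with a small open ball about each $y_i$ removed.

The cylinder construction takes subcomplexes to locally convex subcomplexes, and it identifies $\lk(y_i,X)$ with a subdivision of $L_i$, compatibly with subcomplexes \cite{DJ91,LR24}.

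\begin{lemma}\label{lem:systole}
Every closed edge path of length at most $4$ in $\lk(y_i,X)$ is null-homotopic.
\end{lemma}
\begin{proof}
By local convexity, every subcomplex of $L_i$ becomes a full subcomplex of $\lk(y_i,X)$. Assign to each vertex of the path the smallest simplex of $L_i$ containing it. If $\sigma$ and $\tau$ are assigned to consecutive vertices, then the edge between them lies in $\sigma\cup\tau$, so one of $\sigma,\tau$ contains the other. It follows that the path lies in a single simplex, or in the union of two intersecting simplices. Either set is contractible.
\end{proof}

Let $\widetilde X_\Gamma$ be the universal cover of $X_\Gamma$. Let $\widehat X_\Gamma$ be the branched universal cover, obtained from the universal cover of $\cR(K,L)$ by coning off each lift of each $L_i$. Both spaces are simply connected. The group $G$ acts on $\widehat X_\Gamma$, freely away from the branch points, and the stabilizers of the branch points are the maximal parabolic subgroups. If $N$ is the kernel of $G\to\pi_1(X_\Gamma)$, then $N\backslash\widehat X_\Gamma=\widetilde X_\Gamma$.

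\subsection{The dual cubical complex}
Let $E$ be $\widetilde X_\Gamma$ or $\widehat X_\Gamma$. A \emph{cell} of $E$ is the closure of a component of the preimage of an open face of $[0,1]^n$ under the folding map. Each cell is a copy of a convex right-angled polyhedron in some hyperbolic space, usually with infinitely many faces, and its faces are cells. So the cells between two given cells $\sigma\subseteq\tau$ form a Boolean lattice. The dual complex $\cC(E)$ of \cite{LR24,LR25} has a vertex for each cell, and a cube for each such lattice. The next lemma is proved in those papers for $X$ homogeneous and without boundary. The argument below does not need this assumption.

\begin{lemma}\label{lem:dualcat0}
The complex $\cC(E)$ is $\CAT(0)$.
\end{lemma}
\begin{proof}
The link of the vertex $\sigma$ is the join of two complexes. The first records the cells containing $\sigma$. It is the link of a cube of $X$, or the universal cover of $\lk(y_i,X)$ if $\sigma$ is a branch point, so it is flag. The second is the nerve of the codimension-$1$ faces of $\sigma$. It is flag because pairwise intersecting faces of a right-angled polyhedron have a common point (cf.\ \cite[Proposition 4.10]{LR24}).

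The order complex of the poset of cells triangulates $\cC(E)$. Triangulate $E$ so that the cells are subcomplexes, and send each simplex to the smallest cell containing it. Cells are contractible, so Quillen's fiber lemma \cite[Theorem 10.5]{Bjo95} shows that $\cC(E)$ is homotopy equivalent to $E$. Hence it is simply connected.
\end{proof}

\begin{proposition}\label{prop:hyptame}
The kernel $N$ of $G\to\pi_1(X_\Gamma)$ is tame for the action of $G$ on $\cC(\widehat X_\Gamma)$. The singular sets are the vertices dual to the branch points, and $N_F=P_F$.
\end{proposition}
\begin{proof}
The action is cocompact because $K$ is finite. Every cell of $\widehat X_\Gamma$ maps isomorphically to a cell of $\widetilde X_\Gamma$. Hence $N$ acts freely on the cells other than the branch points, and $N\backslash\cC(\widehat X_\Gamma)=\cC(\widetilde X_\Gamma)$. This gives \ref{T1} and \ref{T3}.

The group $\bar G=\pi_1(X_\Gamma)$ is hyperbolic. The stabilizer of a cell of $\widetilde X_\Gamma$ acts cocompactly on that convex set, so it is quasiconvex. It is the fundamental group of a component of a face of $\square^n_\Gamma$, so it is virtually compact special by \cite[Lemmas 5.10 and 5.12]{LR24}. A cube stabilizer is an intersection of two cell stabilizers, and \ref{T2} follows.

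Finally, $\Lambda_F$ is the $1$-skeleton of the universal cover of some $\lk(y_i,X)$, with $P_F$ acting by deck transformations. So \ref{T4} is Lemma~\ref{lem:systole}.
\end{proof}

\section{A relatively geometric action}\label{sec:relgeo}

We remove the non-parabolic stabilizers in the hyperbolic quotient, and pull the result back along the branched cover.

\begin{proposition}\label{prop:relgeo}
Suppose that $N$ is tame for the action of $G$ on $C$. Then $G$ acts cocompactly on a $\CAT(0)$ cubical complex $Y$ such that $N$ is tame for this action, and $\bar G$ acts geometrically on $\bar Y=N\backslash Y$. The action of $G$ on $Y$ is relatively geometric.
\end{proposition}
\begin{proof}
By \ref{RGM} and \ref{Ragol}, $\bar G$ acts geometrically on a $\CAT(0)$ cubical complex $Y_0$, and the hyperplanes of $\bar C\times Y_0$ have quasiconvex stabilizers. Choose a connected, $\bar G$-invariant, cocompact subgraph of the $1$-skeleton of $\bar C\times Y_0$ whose projection contains all vertices of $\bar C$. The hyperplanes meeting this graph give distinct partitions of its vertex set. Let $\bar Y$ be the dual complex. The action on $\bar Y$ is cocompact by \ref{Rsag}, and it is proper because the action on $Y_0$ is.

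Every hyperplane of $\bar C$ gives one of the partitions, and the inclusions between their half-spaces are the same as in $\bar C$. Forgetting the other partitions therefore defines an equivariant restriction quotient $q\colon\bar Y\to\bar C$ \cite[\S2.3]{CS11}. This map is surjective, it projects each cube onto a cube, and preimages of convex subcomplexes are convex.

Let $Y=C\times_{\bar C}\bar Y$, with the diagonal action of $G$. Its cubes correspond to pairs $(c,e)$ of cubes of $C$ and $\bar Y$ having the same image in $\bar C$. By construction $N\backslash Y=\bar Y$, so the action is cocompact.

Consider pairwise adjacent vertices in the link of a vertex $(x,y)$ of $Y$. Their images in $\lk(y,\bar Y)$ are pairwise adjacent, so they span a cube $e$. Those not collapsed by $q$ also give pairwise adjacent vertices of $\lk(x,C)$, which span a cube $c$. The given vertices span $(c,e)$, so links in $Y$ are flag. The preimage in $Y$ of a cube of $C$ is isomorphic to the preimage in $\bar Y$ of a cube of $\bar C$, so it is contractible. By the nerve theorem \cite[Theorem 10.6]{Bjo95}, $Y$ is homotopy equivalent to $C$. Hence $Y$ is $\CAT(0)$.

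Define the singular sets of $Y$ to be the preimages of those of $C$. They are connected and locally convex, hence convex. If $\bar x\in\bar C$ is the image of a singular vertex, then its stabilizer in $\bar G$ is finite by \ref{T3} and acts cocompactly on $q^{-1}(\bar x)$. So the new singular sets are finite. Conditions \ref{T1}--\ref{T3} are now clear. If $F'$ is the preimage of $F$, then projection gives an equivariant map $\Lambda_{F'}\to\Lambda_F$ taking edges to edges, which proves \ref{T4}.

The stabilizer in $G$ of a cube of $Y$ has finite image in $\bar G$. By \ref{T3} it is finite unless the cube lies in a singular set $F$, and in that case it lies between $N_F$ and $P_F$. Finally, $P_F$ preserves a finite subcomplex, so it is elliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Combine Propositions~\ref{prop:hyptame} and~\ref{prop:relgeo}.
\end{proof}

\section{Extending walls}\label{sec:walls}

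In this section and the next, $Y$ is the cubical subdivision of the complex from Proposition~\ref{prop:relgeo}. Subdividing preserves all the conclusions of that proposition, and ensures that no edge joins two different singular sets. We assume that $Y$ is not itself a singular set, since otherwise $G$ is parabolic and there is nothing to prove.

A \emph{thick wall} is a function $f\colon Y^{(0)}\to\{-1,0,1\}$ such that no edge joins a vertex of value $1$ to a vertex of value $-1$, and such that $f^{-1}(0)$ is the vertex set of a non-empty convex subcomplex $D_f$, the \emph{core}. A \emph{pattern} at a singular set $F$ is a function $s\colon\Lambda_F^{(0)}\to\{-1,0,1\}$ such that no edge of $\Lambda_F$ joins the values $1$ and $-1$.

We say that $f$ has \emph{trace} $s$ at $F$ if $F\subseteq D_f$ and $f(x)=s(v)$ whenever an edge dual to $v$ leads from $F$ to $x$. If $s(v)\neq0$, then $v$ is adjacent to $D_f$, and therefore
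\begin{equation}\label{eq:far}
f=s(v)\quad\text{on the half-space of $v$ that does not contain $F$.}
\end{equation}

\begin{proposition}\label{prop:extend}
Let $F$ be a singular set, let $Q\le N_F$, and let $s$ be a $Q$-invariant pattern at $F$ whose zero set is a finite union of $Q$-orbits. Then there are a finite-index subgroup $G_1\le G$ and a $G_1$-invariant set $\cW_1$ of thick walls, with finitely many orbits, such that:
\begin{enumerate}
\item each vertex outside $G_1F$ lies in the cores of only finitely many members of $\cW_1$;
\item the members of $\cW_1$ whose cores meet $F$ can be listed as $f_{\eps,nQ}$, for $\eps=\pm1$ and $nQ\in N_F/Q$, where $f_{\eps,nQ}$ has trace $v\mapsto\eps s(n^{-1}v)$ at $F$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section. We cut $Y$ along a sparse family of translates of the hyperplanes adjacent to $F$. We then prescribe the possible behaviors of a wall on the boundary of each region, and glue these together.

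\subsection{A finite cover}
Write $\Lambda=\Lambda_F$. The singular sets are disjoint and $N_F$ fixes $F$, so $F$ maps isomorphically onto a subcomplex $\bar F\subseteq\bar Y$. The link of a vertex of $\bar F$ is the quotient of the link upstairs by $N_F$. Hence $\bar F$ is locally convex, and so convex.

Two edges leaving $\bar F$ are dual to the same hyperplane exactly when they are joined by a row of squares with one side in $\bar F$. Two hyperplanes adjacent to $\bar F$ cross exactly when they do so in a square meeting $\bar F$. Such rows and squares lift to $F$. So the finite graph $\bar\Lambda=\Lambda_{\bar F}$ is $N_F\backslash\Lambda$.

Put $\Theta=Q\backslash\Lambda$. We regard $s$ as a function on $\Theta$, with finite zero set $M$. By \ref{T4}, the map $\Theta\to\bar\Lambda$ is a covering under which closed paths of length at most $4$ lift to closed paths. Consequently:
\begin{equation}\label{eq:lift}
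\parbox{0.8\textwidth}{If $m\in\Theta$ lies over $v$ and $d(v,w)\le2$, then exactly one vertex over $w$ is within distance $2$ of $m$.}
\end{equation}

Choose $\delta$ so that geodesic triangles in $\bar Y^{(1)}$ are $\delta$-slim, and fix an integer $\rho>8\delta+2$. Choose $r$ so that $\bar F\subseteq v^{+r}$ for all $v\in\bar\Lambda$.

\begin{lemma}\label{lem:sparse}
There is a torsion-free finite-index subgroup $\bar G_1\le\bar G$ such that the set $\cH$ of $\bar G_1$-translates of the hyperplanes in $\bar\Lambda$ has the following properties.
\begin{enumerate}
\item Each $H\in\cH$ is a translate of a unique $\ell(H)\in\bar\Lambda$, called its \emph{label}. No member of $\cH$ crosses $\bar F$.
\item\label{it:common} If $H_1,\dots,H_k\in\cH$ and the sets $H_i^{+(r+\rho)}$ share a vertex, then there is a single $g\in\bar G_1$ with $H_i=g\,\ell(H_i)$ for all $i$.
\end{enumerate}
\end{lemma}
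\begin{proof}
By \ref{Ragol}, a finite-index subgroup $\bar G_0$ acts freely on $\bar Y$ with special quotient. Fix a vertex $x_0\in\bar F$, and put $T_v=v^{+(r+\rho)}$ for $v\in\bar\Lambda$. The quotient of $T_v$ by the stabilizer of $v$ in $\bar G_0$ is compact, and it maps to $\bar G_0\backslash\bar Y$ by a local isometry, which we base at $x_0$. Apply \ref{Rshe} to these maps, and let $\bar G_1\backslash\bar Y$ be the resulting cover. That the elevations are embedded means:
\[
\text{if $g\in\bar G_1$ and $gT_v\cap T_v\neq\emptyset$, then $gv=v$.}
\]
If $gv$ belongs to $\bar\Lambda$ or crosses $\bar F$, then $gT_v$ meets $\bar F\subseteq T_v$, and so $gv=v$. This proves (1).

For (2), write $H_i=g_iv_i$, and let $x$ lie in every $g_iT_{v_i}$. The image of $x$ in $\bar G_1\backslash \bar Y$ can be joined to the base point inside the intersection of the images of the $T_{v_i}$. Lift this path starting at $x$. The lift ends at $gx_0$ for some $g\in\bar G_1$. It stays in each $g_iT_{v_i}$, because distinct translates of $T_{v_i}$ are disjoint. Thus $gx_0\in gT_{v_i}\cap g_iT_{v_i}$, and $g_iv_i=gv_i$.
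\end{proof}

In particular, crossing members of $\cH$ have adjacent labels. Let $G_1$ be the preimage of $\bar G_1$ in $G$. Since $\bar G_1$ is torsion-free, $G_1\cap P_F=N_F$.

\subsection{Chambers}
A \emph{chamber} of $\bar Y$ is a component of the subcomplex formed by the cubes that meet no member of $\cH$. Chambers are convex. The \emph{faces} of a chamber are the hyperplanes adjacent to it, and they all belong to $\cH$. The subcomplex $\bar F$ is a chamber, whose faces are the vertices of $\bar\Lambda$. Call a chamber \emph{ordinary} if it is not a $\bar G_1$-translate of $\bar F$.

Fix an ordinary chamber $R$. For each face $H$ let $\Phi_H=R\cap H^{+r}$, a non-empty convex subcomplex. Let $\Sigma$ be the nerve of the family $\{\Phi_H\}$, so that its vertices are the faces of $R$. By the Helly property, crossing faces are adjacent in $\Sigma$. For a subcomplex $Z\subseteq\Sigma$ put $U(Z)=\bigcup_{H\in Z}\Phi_H$.

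\begin{lemma}\label{lem:nerve}
\leavevmode
\begin{enumerate}
\item The labels of the vertices of a simplex of $\Sigma$ lie in a ball of radius $1$ in $\bar\Lambda$.
\item Every connected full subcomplex $Z\subseteq\Sigma$ is simply connected, and $U(Z)$ is quasiconvex in $\bar Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:sparse}, the vertices of the simplex have the form $gv_i$ for a single $g\in\bar G_1$. The chambers $R$ and $g\bar F$ are disjoint, so some face $gu$ of $g\bar F$ separates them. The carrier of $gv_i$ meets both chambers, so $gv_i$ equals or crosses $gu$.

(2) The set $U=U(Z)$ is connected. Let $\gamma$ be an edge path in $U$ of length at most $\rho$, and let $V$ be the union of those $\Phi_H$, $H\in Z$, that meet $\gamma$. By Lemma~\ref{lem:sparse} there is a single $g$ such that $H=g\,\ell(H)$, and hence $g\bar F\subseteq H^{+r}$, for all these $H$. Let $o$ be the gate in $R$ of a vertex of $g\bar F$. It lies on a geodesic from that vertex to any vertex of $\Phi_H$, so $o\in\Phi_H$.

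Thus $V$ is a union of convex subcomplexes with a common vertex $o$, and so it is contractible. If $a\in\Phi_H$ and $b\in\Phi_{H'}$ are the endpoints of $\gamma$, then the median of $a,b,o$ lies in $\Phi_H\cap\Phi_{H'}$. So $a$ and $b$ are joined in $V$ by a geodesic of $\bar Y$, and $\gamma$ is homotopic to it in $U$ relative to its endpoints.

It follows that an edge path which is shortest in its homotopy class in $U$ is a $(\rho-2)$-local geodesic of $\bar Y^{(1)}$. By \cite[III.H.1.13 and 1.14]{BH99}, such a path is not a non-constant loop, and any geodesic between its endpoints lies within $3\delta$ of it. Hence $U$ is simply connected and quasiconvex. By the nerve theorem, $Z$ is homotopy equivalent to $U$.
\end{proof}

\subsection{Decorations}
A \emph{tag} over $v\in\bar\Lambda$ is a pair $(\eps,m)$, where $\eps=\pm1$ and $m\in M$ lies over $v$. A \emph{decoration} of a chamber is a function $d$ on its faces, whose value at $H$ is either a sign $\pm1$ or a tag over $\ell(H)$, subject to two rules.
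\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Suppose $d(H)=(\eps,m)$ and the face $H'$ crosses $H$. Let $m'$ be the neighbor of $m$ in $\Theta$ over $\ell(H')$. Then $d(H')=(\eps,m')$ if $s(m')=0$, and $d(H')=\eps s(m')$ otherwise.
\item\label{D2} Two crossing faces never have the values $1$ and $-1$.
\end{enumerate}
The core of a wall will pass through the tagged faces and stop at the signed ones. An indexed family of decorations is \emph{complete} if, for each face $H$ and each tag over $\ell(H)$, exactly one member of the family has that tag at $H$.

\begin{lemma}\label{lem:complete}
Let $R$ be an ordinary chamber, and let $S$ be its stabilizer in $\bar G_1$. Then $R$ has a complete family of decorations that is indexed equivariantly by a finite $S$-set.
\end{lemma}
\begin{proof}
\emph{Step 1: pieces.} Let $\Sigma'$ be the complex whose vertices are the pairs $(H,m)$, with $H$ a face of $R$ and $m\in\Theta$ over $\ell(H)$. Such pairs span a simplex if their first entries span a simplex of $\Sigma$ and their second entries are pairwise within distance $2$. By Lemma~\ref{lem:nerve}(1) and \eqref{eq:lift}, the map $\Sigma'\to\Sigma$ is a covering. By Lemma~\ref{lem:nerve}(2), each component of $\Sigma'$ maps isomorphically onto a component of $\Sigma$. The group $S$ acts on $\Sigma'$ through the first entry.

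Let $O\subseteq\Sigma'$ be the full subcomplex on the vertices $(H,m)$ with $d(m,M)\le2$, and call its components \emph{pieces}. A piece $Z$ maps isomorphically onto a connected full subcomplex $|Z|$ of a component $\Sigma_0$ of $\Sigma$. Let $J$ and $J_0$ be the stabilizers in $S$ of $Z$ and $\Sigma_0$.

The group $S$ acts cocompactly on $R$, each vertex of $R$ lies in finitely many $\Phi_H$, and $O\to\Sigma$ is finite-to-one. So there are finitely many $S$-orbits of pieces, and $J$ and $J_0$ act cocompactly on $U(|Z|)$ and $U(\Sigma_0)$ respectively. By Lemma~\ref{lem:nerve}(2) and \ref{Ragol}, $J$, $J_0$ and their finite-index subgroups are quasiconvex, and hence separable in $S$.

Each vertex $(H,m)$ with $m\in M$ lies in exactly one piece. It therefore suffices to construct, for a given piece $Z$, a finite equivariant family in which the tag $(\eps,m)$ occurs at $H$ exactly once if $(H,m)$ lies in an $S$-translate of $Z$, and never otherwise. We then take the disjoint union over the orbits of pieces.

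\emph{Step 2: a cocycle.} Put $s'(H,m)=-1$ if $s(m)=-1$, and $s'(H,m)=1$ otherwise. No edge of $\Theta$ joins the values $-1$ and $1$. So if $s'$ changes along an edge of $\Sigma'$, both endpoints lie in $O$. Let $c_Z$ be the image in $\Sigma_0$ of the set of edges of $Z$ along which $s'$ changes. A triangle of $\Sigma'$ has either zero or two edges along which $s'$ changes, and in the second case it lies in a single piece. Hence $c_Z$ is a $J$-invariant $\mathbb Z/2$-cocycle on $\Sigma_0$.

The elements $\gamma\in S$ for which $\gamma|Z|$ meets $|Z|$ form finitely many double cosets of $J$, by properness and cocompactness. Since $J$ is separable, there is a finite-index subgroup $S'\le S$ containing $J$ such that the complexes $\gamma|Z|$, for $\gamma J\in S'/J$, are pairwise disjoint. Put $A=S'\cap J_0$ and
\[
c=\sum_{aJ\in A/J}a\,c_Z .
\]
This is an $A$-invariant cocycle on the simply connected complex $\Sigma_0$. So there is a function $\tau\colon\Sigma_0^{(0)}\to\{\pm1\}$ that changes exactly along the edges of $c$. It is unique up to sign, and we normalize it to agree with $s'$ on $Z$. Then $a\tau=\chi(a)\tau$ for a homomorphism $\chi\colon A\to\{\pm1\}$ that is trivial on $J$, and
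\begin{equation}\label{eq:tau}
\tau(H)=\chi(a)\,s'(H,m)\qquad\text{for }(H,m)\in aZ,\ a\in A .
\end{equation}

\emph{Step 3: one decoration.} For $H\in\Sigma_0$, put $d(H)=(\chi(a),m)$ if $(H,m)\in aZ$ for some $a\in A$ and $m\in M$. Otherwise put $d(H)=\tau(H)$. This is well defined because the translates of $|Z|$ are disjoint.

In the situation of \ref{D1}, with $(H,m)\in aZ$, the vertex $(H',m')$ lies in $O$ and is adjacent to $(H,m)$. So it lies in $aZ$, and \ref{D1} follows from \eqref{eq:tau}. For \ref{D2}, suppose $\tau$ differs on two crossing faces. They span an edge of $c$, which is the image of an edge $(H,m),(H',m')$ of some $aZ$ with $s(m)=-1$ and $s(m')\geq0$. The vertices $m,m'$ are adjacent by \eqref{eq:lift}. So $s(m')=0$, and $H'$ carries a tag.

The function $d$ is invariant under $A_0=\ker\chi$, which has finite index in $J_0$. By separability there is a finite-index subgroup $S''\le S$ with $S''\cap J_0=A_0$. Extend $d$ invariantly to the $S''$-translates of $\Sigma_0$, and give all remaining faces the value $1$. Crossing faces lie in the same component of $\Sigma$, so $d$ is an $S''$-invariant decoration of $R$.

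\emph{Step 4: counting.} Consider the family of decorations $\gamma d$, for $\gamma S''\in S/S''$. All its tags come from translates of $Z$. Let $(H,m)\in Z$ with $m\in M$. Then $\gamma d$ has the tag $(\eps,m)$ at $H$ exactly when $\gamma^{-1}\in S''aJ$ for some $a\in A$ with $\chi(a)=\eps$. These elements $a$, if there are any, form one coset of $A_0$, and $aJa^{-1}\le A_0\le S''$. So the tag occurs exactly once if $\eps\in\chi(A)$, and never otherwise. By equivariance the same holds for every translate of $Z$.

If $\chi$ is onto, this is the required family. If $\chi$ is trivial, add a second copy of the family with all signs reversed, including the first entries of the tags.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Call a hyperplane of $Y$ \emph{cut} if its image belongs to $\cH$, and give it the label of its image. An edge is cut if its hyperplane is. Define chambers, faces and decorations in $Y$ as before, using the cut hyperplanes. Each chamber of $Y$ is a $G_1$-translate of $F$, or else maps into an ordinary chamber of $\bar Y$.

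Use Lemma~\ref{lem:complete} to choose finite complete families for the ordinary chambers, $\bar G_1$-equivariantly, and pull them back to the chambers of $Y$ above. Faces map to faces, and crossing faces to crossing faces, so the pulled-back families are complete families of decorations. For $F$ itself, and $\eps=\pm1$, $nQ\in N_F/Q$, put
\[
d_{\eps,nQ}(v)=\begin{cases}(\eps,\,Qn^{-1}v)&\text{if }s(n^{-1}v)=0,\\ \eps\, s(n^{-1}v)&\text{otherwise.}\end{cases}
\]
These are decorations. They form an $N_F$-equivariant family, which is complete because $N_F$ acts freely on $\Lambda$. Translate this family by $G_1$. Now every chamber of $Y$ carries a complete family, and the assignment is $G_1$-equivariant.

Let $\mathcal D$ be the graph whose vertices are the pairs $(x,d)$, where $x\in Y^{(0)}$ and $d$ is a member of the family of the chamber containing $x$. An uncut edge $xx'$ lifts to an edge from $(x,d)$ to $(x',d)$. An edge $xx'$ dual to a cut hyperplane $H$ lifts to an edge from $(x,d)$ to $(x',d')$ whenever $d$ and $d'$ have the same tag at $H$. By completeness, such an edge has exactly one lift at $(x,d)$ if $d(H)$ is a tag, and none otherwise.

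Suppose some edges at $x$ span a cube and all lift at $(x,d)$. We claim that the cube lifts. This is clear if no edge is cut. Otherwise, let $H$ be a cut hyperplane of the cube. At each vertex of the cube, select the unique member of the family whose tag at $H$ is $d(H)$. By \ref{D1}, at any other cut hyperplane of the cube all the selected members have the same tag as $d$. So they span a lift of the cube.

After we fill in all lifted cubes, $\mathcal D\to Y$ is therefore a local isometry. Each component of $\mathcal D$ thus embeds as a convex subcomplex $D\subseteq Y$.

Let $H$ be a hyperplane adjacent to $D$, and let $(x,d)$ be a vertex of $D$ in its carrier. The edge at $x$ dual to $H$ does not lift, so $H$ is cut and $d(H)$ is a sign. This sign does not depend on the vertex. Indeed, $D$ meets the carrier in a connected set, all of whose edges are dual to hyperplanes crossing $H$. Along an uncut edge $d$ does not change, and across a cut edge the sign at $H$ is determined by the common tag, by \ref{D1}.

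If two hyperplanes adjacent to $D$ cross, then their carriers share a vertex with $D$, so they have the same sign by \ref{D2}. Define $f=0$ on $D$. For $x\notin D$, let $f(x)$ be the common sign of the adjacent hyperplanes that separate $x$ from $D$. Two neighboring vertices outside $D$ are separated from $D$ by a common adjacent hyperplane. Hence $f$ is a thick wall with core $D$.

Let $\cW_1$ be the set of these walls. There are finitely many $G_1$-orbits of vertices of $\mathcal D$, hence of walls. Statement (1) holds because the families over ordinary chambers are finite. For (2), let $f_{\eps,nQ}$ be the wall given by the component containing $F\times\{d_{\eps,nQ}\}$.
\end{proof}

\section{The cubical complex dual to the walls}\label{sec:dual}

Assume now that each $P_F$ acts properly on a $\CAT(0)$ cubical complex $B=B_F$. We make this choice, and those below, for one singular set in each orbit, and transport them by $G$.

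The group $P_F$ acts on $\Lambda_F$ with finite stabilizers and with finite quotient. So we can choose, equivariantly, finite non-empty sets $B_v\subseteq B^{(0)}$ for $v\in\Lambda_F$, such that $B_v\cap B_w\neq\emptyset$ whenever $v$ and $w$ are adjacent. Let $\Delta$ bound their diameters. Let $\mathfrak H_F$ be the set of half-spaces of $B$ that contain some but not all of $\bigcup_vB_v$. It has finitely many orbits, because $P_F$ is finitely generated. Each $h\in\mathfrak H_F$ defines a pattern
\[
s_h(v)=\begin{cases}1&\text{if }B_v\subseteq h,\\-1&\text{if }B_v\cap h=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
Complementing $h$ negates $s_h$. We will use the following observation repeatedly.
\begin{equation}\label{eq:finite}
\parbox{0.8\textwidth}{For given $v,w$, all but finitely many $h$ satisfy $s_h(v)=s_h(w)\neq0$.}
\end{equation}
It shows that $h\mapsto s_h$ is finite-to-one, and the fibers have bounded size since there are finitely many orbits. It also shows that the pairs $(v,h)$ with $s_h(v)=0$ form finitely many $N_F$-orbits. So Proposition~\ref{prop:extend} applies to $s_h$, with $Q$ the stabilizer of $h$ in $N_F$.

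Apply it to one $h$ from each $N_F$-orbit and one $F$ from each $G$-orbit. Let $\cW$ consist of all $G$-translates of the resulting walls, together with the following ones. Each hyperplane $H$ of the unsubdivided complex is a convex subcomplex of $Y$. It is the core of two thick walls $\pm f_H$ that take opposite values on its two sides, and we include both.

Call a vertex \emph{regular} if it lies in no singular set, and let $\Omega$ be the set of regular vertices. Each vertex of $Y$ lies in finitely many of the cores $H$. The other walls form a finite union of translates of sets $\cW_1$. So Proposition~\ref{prop:extend} gives:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\cW$ has finitely many $G$-orbits, and each regular vertex lies in finitely many cores.
\item\label{W2} For each singular set $F$ and each $h\in\mathfrak H_F$, the set of walls with trace $s_h$ at $F$ is finite and non-empty. Only finitely many other walls have cores that meet $F$. We call these \emph{exceptional} at $F$.
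\end{enumerate}
Each $f\in\cW$ partitions $\Omega$ into $\{f\geq0\}$ and $\{f<0\}$. We say that $f$ \emph{separates} two regular vertices if they lie in different parts.

\subsection{The action is proper}

\begin{lemma}\label{lem:proper}
Any two regular vertices are separated by finitely many walls. For each $x\in\Omega$ and each $k$, only finitely many $x'\in\Omega$ are separated from $x$ by at most $k$ walls.
\end{lemma}
\begin{proof}
Join $x$ to $x'$ by a geodesic. By \ref{W1}, we can disregard the walls whose cores contain a regular vertex of the geodesic. Any other separating wall changes sign across a maximal singular subpath. Say this subpath lies in $F$, and the geodesic enters through $v\in\Lambda_F$ and leaves through $w\in\Lambda_F$. Then the core meets $F$, so the wall is exceptional at $F$ or has a trace $s_h$ with $s_h(v)\neq s_h(w)$. There are finitely many such walls by \eqref{eq:finite} and \ref{W2}.

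Now suppose that at most $k$ walls separate $x$ from $x'$. Counting the walls $\pm f_H$ gives $d(x,x')\le2k$. It therefore suffices to show that, given an initial segment of the geodesic, there are finitely many possibilities for the next edge. Regular vertices have finite valence, because $\bar Y$ is locally finite and $N$ acts freely on $\Omega$. Singular sets are finite. So we need only show that if the geodesic enters $F$ through $v$, then there are finitely many possibilities for the hyperplane $w$ through which it leaves.

The hyperplane $v$ separates $x$ from $F$, and $w$ separates $x'$ from $F$. By \eqref{eq:far}, if $s_h(v)=1$ and $s_h(w)=-1$, then every wall with trace $s_h$ separates $x$ from $x'$. The number of such $h$ is at least $d(B_v,B_w)$ minus a uniform constant, and $h\mapsto s_h$ has bounded fibers. Hence $d(B_v,B_w)$ is bounded in terms of $k$. Since $P_F$ acts properly on $B$, this leaves finitely many $w$.
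\end{proof}

The non-trivial partitions given by $\cW$ thus make $\Omega$ a wallspace. Let $W$ be its dual complex. By Lemma~\ref{lem:proper}, each of these partitions comes from finitely many walls, and by \ref{W1} the number is uniformly bounded. As $G$ acts on $\Omega$ with finite stabilizers, Lemma~\ref{lem:proper} now gives the following.

\begin{proposition}\label{prop:proper}
The action of $G$ on $W$ is proper.\qed
\end{proposition}

\subsection{The action is cocompact}

\begin{proposition}\label{prop:cocompact}
If each $P_F$ acts geometrically on $B_F$, then $G$ acts geometrically on $W$.
\end{proposition}
\begin{proof}
We show that there are finitely many orbits of finite, pairwise crossing families of partitions. This suffices, since $W$ is then finite-dimensional, and a maximal cube is determined by its hyperplanes. We use twice the following observation: if there are signs $a,a'$ such that every $x\in\Omega$ satisfies $f(x)=a$ or $f'(x)=a'$, then the partitions given by $f$ and $f'$ do not cross.

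Suppose that $D_f$ and $D_{f'}$ are disjoint. Then $f$ has a constant value $a\neq0$ on $D_{f'}$, and $f'$ has a constant value $a'\neq0$ on $D_f$. Following a shortest path from $x$ to $D_f\cup D_{f'}$ shows that $f(x)=a$ or $f'(x)=a'$. So the walls in a pairwise crossing family have pairwise intersecting cores, and hence their cores share a vertex. Up to the action of $G$, this vertex lies in a fixed finite set. If it is regular, there are finitely many possible families by \ref{W1}.

Suppose it lies in a singular set $F$. Each wall of the family is then exceptional at $F$ or has a trace $s_h$ there. Let $f,f'$ be two of the walls, with traces $s_h,s_{h'}$. We claim that the carriers of the hyperplanes bounding $h$ and $h'$ are within distance $\Delta$. If not, these hyperplanes bound two half-spaces at distance greater than $\Delta$, and each $B_v$ misses one of the two. So there are signs $a,a'$ such that $s_h(v)=a$ or $s_{h'}(v)=a'$ for every $v$. Every regular vertex is separated from $F$ by some $v\in\Lambda_F$. By \eqref{eq:far}, $f$ and $f'$ do not cross, a contradiction.

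By the Helly property, the $\Delta$-th cubical neighborhoods of all these carriers share a vertex of $B$. Up to the action of $P_F$, this vertex lies in a fixed finite set. Since $B$ is locally finite, there are finitely many possibilities for the half-spaces $h$. By \ref{W2}, there are finitely many possibilities for the family.
\end{proof}

\subsection{Specialness}

\begin{proposition}\label{prop:special}
If each $P_F$ is the fundamental group of a compact special cubical complex, then $G$ is virtually compact special.
\end{proposition}
\begin{proof}
Take $B_F$ to be the universal cover of that complex. Then $G$ acts geometrically on $W$. Let $P=P_F$. We claim that the stabilizer in $P$ of any hyperplane of $W$ is commensurable with a subgroup that is convex-cocompact for the action on $B$.

A hyperplane of $W$ comes from finitely many walls, so it is enough to consider the stabilizer in $P$ of a wall $f\in\cW$. There are three cases.
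\begin{itemize}
\item If $D_f$ misses $F$, the stabilizer permutes the non-empty finite set of those $v\in\Lambda_F$ that separate $F$ from $D_f$. So it is finite.
\item If $f$ is exceptional at $F$, the stabilizer has finite index in $P$, by \ref{W2}.
\item If $f$ has trace $s_h$, the stabilizer is commensurable with that of $h$. Indeed, $s_h$ is the trace of finitely many walls and comes from finitely many half-spaces.
\end{itemize}
This proves the claim.

By \ref{RSW}, $P$ acts cocompactly on a convex subcomplex $W_P\subseteq W$. The action is free because $P$ is torsion-free. Finite-index subgroups of convex-cocompact subgroups are convex-cocompact. So by the claim, each hyperplane subgroup of $P\backslash W_P$, and each product of two such subgroups, is a finite union of sets $pS_1S_2p'$ with $S_1,S_2$ convex-cocompact for the action on $B$. By \ref{Rcoset} these sets are separable, and $P\backslash W_P$ is virtually special. Now apply \ref{Rrey}.
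\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Finite peripheral subgroups have all four properties in Theorem~\ref{B}, and discarding them affects neither the hypotheses nor the conclusions of Theorem~\ref{C}. So in that theorem we may assume that each $P\in\cP$ is infinite. The next lemma uses Dehn filling in the same way as \cite{EG22} and the appendix of \cite{LR25}.

\begin{lemma}\label{lem:filling}
Let $G$ act on $C$ as in Theorem~\ref{C}, and choose a finite-index subgroup $P'$ of each $P\in\cP$. Then there is a tame subgroup $N$ with $N\cap P\le P'$ for all $P\in\cP$.
\end{lemma}
\begin{proof}
For a maximal parabolic subgroup $P$, let $F$ be the union of the cubes whose stabilizers have finite index in $P$. The maximal parabolic subgroups form an almost malnormal collection. So by the hypothesis on stabilizers, every cube whose stabilizer meets $P$ in an infinite group lies in $F$. Moreover, any element of $G$ taking a cube of $F$ to a cube of $F$ lies in $P$. By cocompactness $F$ is finite, so a finite-index normal subgroup $P_0\lhd P$ fixes it pointwise. Then $F$ is the fixed set of $P_0$. It is therefore a convex subcomplex, and it is non-empty because $P$ is elliptic. Its stabilizer is $P$, and different subgroups $P$ give disjoint sets. These are the singular sets.

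An edge leaving $F$ has finite stabilizer in $P$. Hence $P$ acts on $\Lambda_F$ with finite stabilizers, and by cocompactness it has finitely many orbits of vertices and edges. So $\Lambda_F$ is locally finite, and only finitely many elements of $P$ move a given vertex a distance at most $4$.

By residual finiteness, for each $P\in\cP$ there is a finite-index normal subgroup $N_P\lhd P$, contained in $P_0\cap P'$, that avoids any prescribed finite set of non-trivial elements. Let $N$ be the normal closure of the $N_P$ in $G$. If the finite set is large enough, the following hold.
\begin{itemize}
\item $N\cap P=N_P$, and $\bar G$ is hyperbolic \cite[Theorem 1.1]{Osi07}.
\item $N\backslash C$ is a $\CAT(0)$ cubical complex \cite[Corollary 6.6]{GM23}. That result requires the cube stabilizers to be full relatively quasiconvex, and $N_P$ to fix pointwise each cube whose stabilizer meets $P$ in an infinite group. Both conditions hold here.
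\item The strongly relatively quasiconvex cube stabilizers, which fall into finitely many conjugacy classes, inject into $\bar G$ with quasiconvex images \cite[Propositions 4.5 and 4.6]{GM21}.
\item No non-trivial element of $N_P$ moves a vertex of $\Lambda_F$ a distance at most $4$. Since $N_P$ is normal, it is enough to arrange this for one vertex in each orbit.
\end{itemize}
The remaining cube stabilizers have finite image in $\bar G$. Conditions \ref{T1}--\ref{T4} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Properties \eqref{Bprop} and \eqref{Braag} pass to subgroups. Properties \eqref{Bgeo} and \eqref{Bspec} pass to peripheral subgroups by \ref{RSW}, applied for \eqref{Bspec} to a compact special subgroup of finite index. It remains to construct the relatively geometric action and to prove the converse implications.

Lemma~\ref{lem:filling} and Proposition~\ref{prop:relgeo} give a relatively geometric action on a complex $Y$. Propositions~\ref{prop:proper} and~\ref{prop:cocompact} give \eqref{Bprop} and \eqref{Bgeo}.

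For \eqref{Bspec}, choose each $P'$ in Lemma~\ref{lem:filling} to be compact special. Let $G_0$ be the preimage of a torsion-free finite-index subgroup of $\bar G$. Then $G_0$ is relatively hyperbolic, with maximal parabolic subgroups $G_0\cap P_F=N_F$, and these are compact special. The subgroup $N$ is tame for the action of $G_0$ on $Y$. By Proposition~\ref{prop:special}, $G_0$ is virtually compact special, and hence so is $G$.

For \eqref{Braag}, choose each $P'$ to embed in a right-angled Artin group, and define $G_0$ as before. For one singular set $F$ in each $G_0$-orbit, embed $N_F$ in a finitely generated right-angled Artin group $A_F$. Let $G'$ be obtained from $G_0$ by amalgamating each $A_F$ along $N_F$. By \cite[Theorem 0.1]{Dah03}, $G'$ is hyperbolic relative to the $A_F$.

In $G'\times_{G_0}Y$, identify $(ga,x)$ with $(g,x)$ for $g\in G'$, $a\in A_F$ and $x\in F$. This is consistent with the action of $G_0$, because $N_F$ fixes $F$ pointwise. The result is a union of copies of $Y$, glued along convex subcomplexes in the pattern of the Bass--Serre tree, so it is a $\CAT(0)$ cubical complex. The group $G'$ acts on it cocompactly, and each cube stabilizer is trivial or conjugate to some $A_F$. The $A_F$ are compact special and residually finite, so $G'$ is virtually compact special by \eqref{Bspec}. Thus $G'$ virtually embeds in a right-angled Artin group \cite{HW08}. The same holds for its subgroup $G_0$, and hence for $G$.
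\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The four properties pass from $G$ to its peripheral subgroups as in the previous proof. For the converse in \eqref{Bprop} and \eqref{Bgeo}, apply Propositions~\ref{prop:relgeo}, \ref{prop:proper} and~\ref{prop:cocompact} to the tame subgroup of Proposition~\ref{prop:hyptame}. In \eqref{Bspec} and \eqref{Braag} the peripheral subgroups are residually finite, so Theorem~\ref{C} applies to the action from Theorem~\ref{A}.
\end{proof}

\section{Applications to manifolds}\label{sec:app}

\subsection{Cobordism of manifolds}
A closed manifold $M$ \emph{bounds} a complete finite-volume manifold $V$ \emph{geometrically} if the complement of some bounded subset of $V$ is diffeomorphic to $M\times[0,\infty)$. The following result is proved in \cite[\S5.2]{LR25} with residual finiteness in place of specialness.

\begin{corollary}
Let $M$ be a closed flat manifold and let $\eps>0$. Then $M$ bounds geometrically a complete finite-volume Riemannian manifold $V$ with sectional curvatures in $[-1-\eps,-1]$, such that $\pi_1(V)$ is virtually compact special. In particular, $\pi_1(V)$ is linear over $\mathbb Z$.
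\end{corollary}
\begin{proof}
Ontaneda \cite[Corollary 7]{Ont20} constructs $V$ by relative strict hyperbolization of a compact manifold with boundary $M$. The group $\pi_1(M)$ is virtually free abelian, so Theorem~\ref{B} applies. Linearity follows from \cite{HW08}.
\end{proof}

In the same way, if two closed manifolds are joined by a triangulable cobordism and their fundamental groups have one of the properties in Theorem~\ref{B}, then they are joined by a cobordism whose fundamental group has that property.

\subsection{Hyperbolized mapping tori}
Let $M$ be a closed connected triangulated manifold. Its \emph{hyperbolized mapping torus} $\mathcal T(M)$ is obtained by hyperbolizing $M\times[-1,1]$ relative to its boundary and identifying the two boundary components \cite[\S5.1]{LR25}. The next result is proved there when $M$ is negatively curved.

\begin{corollary}
If $\pi_1(M)$ is virtually compact special, then so is $\pi_1(\mathcal T(M))$.
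\end{corollary}
\begin{proof}
The group $\pi_1(\mathcal T(M))$ is an HNN extension of the relatively hyperbolized group $G$ that identifies its two peripheral subgroups. By \cite[Theorem 0.1]{Dah03} it is hyperbolic relative to $\pi_1(M)$. Let $Y$ be the complex from the proof of Theorem~\ref{A}. There each $P_F=N_F$ fixes $F$ pointwise, so we can choose a vertex in each singular set equivariantly.

Take a copy of $Y$ for each vertex of the Bass--Serre tree. The edges at that vertex correspond to the singular sets of the copy. For each edge of the tree, identify the two corresponding chosen vertices. This gives a $\CAT(0)$ cubical complex on which $\pi_1(\mathcal T(M))$ acts relatively geometrically. Now apply Theorem~\ref{C}.
\end{proof}

\begin{thebibliography}{EKMNS}

\bibitem[Ago13]{Ago13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

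\bibitem[AOS24]{AOS24} G. Avramidi, B. Okun and K. Schreve, \emph{Homology growth, hyperbolization, and fibering}, Geom. Topol. 28 (2024).

\bibitem[Bel07]{Bel07} I. Belegradek, \emph{Aspherical manifolds with relatively hyperbolic fundamental groups}, Geom. Dedicata 129 (2007).

\bibitem[Bj\"o95]{Bjo95} A. Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995.

\bibitem[BH99]{BH99} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BM00]{BM00} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES 92 (2000).

\bibitem[CS11]{CS11} P.-E. Caprace and M. Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011).

\bibitem[CD95]{CD95} R. Charney and M. Davis, \emph{Strict hyperbolization}, Topology 34 (1995).

\bibitem[CN05]{CN05} I. Chatterji and G. Niblo, \emph{From wall spaces to CAT(0) cube complexes}, Internat. J. Algebra Comput. 15 (2005).

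\bibitem[Dah03]{Dah03} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

\bibitem[DJ91]{DJ91} M. Davis and T. Januszkiewicz, \emph{Hyperbolization of polyhedra}, J. Differential Geom. 34 (1991).

\bibitem[DJW01]{DJW01} M. Davis, T. Januszkiewicz and S. Weinberger, \emph{Relative hyperbolization and aspherical bordisms}, J. Differential Geom. 58 (2001).

\bibitem[EG20]{EG20} E. Einstein and D. Groves, \emph{Relative cubulations and groups with a 2-sphere boundary}, Compos. Math. 156 (2020).

\bibitem[EG22]{EG22} E. Einstein and D. Groves, \emph{Relatively geometric actions on CAT(0) cube complexes}, J. Lond. Math. Soc. 105 (2022).

\bibitem[EKMNS]{EKMNS} E. Einstein, S. Krishna M S, M. Montee, T. Ng and M. Steenbock, \emph{Random quotients of free products}, arXiv:2502.08630.

\bibitem[EN21]{EN21} E. Einstein and T. Ng, \emph{Relative cubulation of small cancellation free products}, arXiv:2111.03008.

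\bibitem[Gro87]{Gro87} M. Gromov, \emph{Hyperbolic groups}, in Essays in Group Theory, Springer, 1987.

\bibitem[GM21]{GM21} D. Groves and J. Manning, \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. 143 (2021).

\bibitem[GM22]{GM22} D. Groves and J. Manning, \emph{Specializing cubulated relatively hyperbolic groups}, J. Topol. 15 (2022).

\bibitem[GM23]{GM23} D. Groves and J. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).

\bibitem[HW08]{HW08} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[HW12]{HW12} F. Haglund and D. Wise, \emph{A combination theorem for special cube complexes}, Ann. of Math. 176 (2012).

\bibitem[HrW14]{HrW14} G. C. Hruska and D. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. 150 (2014).

\bibitem[HsW15]{HsW15} T. Hsu and D. Wise, \emph{Cubulating malnormal amalgams}, Invent. Math. 199 (2015).

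\bibitem[LR24]{LR24} J.-F. Lafont and L. Ruffoni, \emph{Special cubulation of strict hyperbolization}, Invent. Math. 236 (2024).

\bibitem[LR25]{LR25} J.-F. Lafont and L. Ruffoni, \emph{Relative cubulation of relative strict hyperbolization}, with an appendix by D. Groves and J. Manning, arXiv:2304.14946.

\bibitem[MR26]{MR26} J. Manning and L. Ruffoni, \emph{Incubulable hyperbolic 3-pseudomanifold groups}, arXiv:2601.02655.

\bibitem[MS17]{MS17} A. Martin and M. Steenbock, \emph{A combination theorem for cubulation in small cancellation theory over free products}, Ann. Inst. Fourier 67 (2017).

\bibitem[Ont20]{Ont20} P. Ontaneda, \emph{Riemannian hyperbolization}, Publ. Math. IH\'ES 131 (2020).

\bibitem[Osi07]{Osi07} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem[Rey23]{Rey23} E. Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023).

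\bibitem[Sag97]{Sag97} M. Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra 189 (1997).

\bibitem[SW15]{SW15} M. Sageev and D. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem[She23]{She23} S. Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. 376 (2023), arXiv:2107.10925.

\bibitem[Wis21]{Wis21} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, Princeton University Press, 2021.

\end{thebibliography}
\end{document}
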